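\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\op}{o_{\bbP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{The Maximum and the Extreme Level Sets of the\\
Characteristic Polynomial of a Random Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the largest values on the unit circle of the characteristic polynomial
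$\chi_N$ of a random $N\times N$ permutation matrix, under the uniform measure or
any Ewens measure. In the uniform case, Cook and Zeitouni proved that
$\max\log|\chi_N|$ is asymptotic to $(0.652\ldots)\log N$. We find the limit law of
this maximum. It is Gaussian, on the scale $\sqrt{\log N}$, and is produced entirely
by the number of cycles. We then identify the next term, of order $\log\log N$. In
its coefficient the constant $3/2$, familiar from branching Brownian motion and from
the Fyodorov--Hiary--Keating conjecture, is replaced by a strictly larger one. We also
find the size of the extreme level sets. The proofs rest on truncated moments of these
sets, which reduce to barrier estimates for a random walk indexed by Poisson times.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Results}

\subsection{Introduction}
Fix $\theta>0$ and draw a permutation of $\{1,\dots,N\}$ from the Ewens measure,
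that is, with probability proportional to $\theta^{K_N}$, where $K_N$ is its number
of cycles. The case $\theta=1$ is the uniform measure. If $P_N$ is the associated
permutation matrix, then $\chi_N(z):=\det(I-zP_N)$ is the product of $1-z^\ell$ over
the cycle lengths $\ell$, counted with multiplicity. With $\bbT:=\bbR/\bbZ$ and
$g(u):=|1-\rme^{2\pi iu}|=2|\sin\pi u|$, the objects of this paper are
\begin{equation}
X_N(t):=\log|\chi_N(\rme^{2\pi it})|=\sum_{\text{cycles}}\log g(\ell t)\,,
\qquad M_N:=\max_{t\in\bbT}X_N(t)\,.
\end{equation}

For a Haar distributed unitary matrix, Fyodorov, Hiary and Keating~\cite{FHK}
conjectured that the corresponding maximum is $\log N-\frac34\log\log N$ plus a
fluctuation of order one. The second term is Bramson's correction~\cite{Bramson} for
branching Brownian motion. Its coefficient is $3/(2\beta)$, where $\beta=2$ is the
critical inverse temperature of that model. The two terms, tightness and convergence
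in law were established in~\cite{ABB,PZ1,CMN,PZ2}; see also~\cite{LNPZ}.

Much less is known for permutations. Hambly, Keevash, O'Connell and
Stark~\cite{HKOS} proved a central limit theorem for $X_N(t)$ at a fixed irrational
$t$ of finite type, and Dang and Zeindler~\cite{DZ} treated several points under the
Ewens measure. The maximum is harder for two reasons. The field is far from Gaussian
at the relevant heights, and its law depends on how well $t$ is approximated by
rationals. To describe the leading order, set
\begin{equation}
\Lambda(p):=\log\int_\bbT g(u)^p\,\rmd u\,,\qquad p\geq 0\,,
\end{equation}
and define $\beta>0$, $\lambda>0$ and $\sigma>0$ by
\begin{equation}\label{e:beta}
\beta\Lambda'(\beta)-\Lambda(\beta)=1/\theta\,,\qquad
\lambda:=\Lambda(\beta)\,,\qquad \sigma^2:=\beta^2\Lambda''(\beta)\,.
\end{equation}
The first equation has a unique solution (Lemma~\ref{l:sine}). Let
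$x_\theta:=(1+\theta\lambda)/\beta$. Cook and Zeitouni~\cite{CZ} proved that, for
$\theta=1$,
\begin{equation}\label{e:CZ}
M_N/\log N\longrightarrow x_1\approx0.652\quad\text{in probability.}
\end{equation}
This leaves open the permutation version of the Fyodorov--Hiary--Keating problem:
what is the limit law of $M_N$, and what becomes of Bramson's correction?

\subsection{Results}
We answer both questions, for every $\theta>0$. The second answer involves an exponent
of Mallein and Mi\l{}o\'s~\cite{MM1}. They proved that if $B$ and $W$ are independent
standard Brownian motions, then for each $\kappa>0$ there is a deterministic
$\gamma(\kappa)\in(\frac12,\infty)$ such that, almost surely,
\begin{equation}\label{e:MM}
\bbP\big(B_s+\kappa W_s\leq1\text{ for all }s\leq T\,\big|\,W\big)
=T^{-\gamma(\kappa)+o(1)}\quad\text{as }T\to\infty\,.
\end{equation}
For $\kappa=0$ the exponent is $1/2$. We put
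\begin{equation}
\gamma:=\gamma\big(1/(\theta\sigma)\big)\,,\qquad
\varphi:=\tfrac12+2\gamma>\tfrac32\,,
\end{equation}
and introduce the random centering
\begin{equation}
m_N:=\frac1\beta\big(\log N+\lambda K_N-\varphi\log\log N\big)\,.
\end{equation}

Throughout, ``with high probability'' means with probability tending to one, and
$\op(a_n)$ denotes a variable whose ratio to $a_n$ tends to zero in probability. Thus
$Y_n\leq n^{a+\op(1)}$ says that, for each $\epsilon>0$, $Y_n\leq n^{a+\epsilon}$ with
high probability. Lebesgue measure on $\bbT^d$ is written $|\cdot|$, and $\|u\|$ is
the distance from $u$ to $\bbZ$. Positive constants $c,C$ may depend on $\theta$ and
may differ between occurrences.

\subsubsection{The Maximum and the Extreme Level Sets}
The main result is a three-term expansion of the maximum.

\begin{thm}\label{t:max}
For every $\theta>0$, as $N\to\infty$,
\begin{equation}
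M_N=\frac1\beta\log N+\frac\lambda\beta K_N-\frac\varphi\beta\log\log N
+\op(\log\log N)\,.
\end{equation}
\end{thm}

Since $\varphi>3/2$, the correction is strictly larger than Bramson's. The
fluctuations of $K_N$ are larger still, and they determine the limit law.

\begin{cor}\label{c:clt}
Let $\mathcal N$ be a standard Gaussian variable. As $N\to\infty$,
\begin{equation}
\bigg(\frac{M_N-x_\theta\log N}{\sqrt{\theta\log N}}\,,\
\frac{K_N-\theta\log N}{\sqrt{\theta\log N}}\bigg)
\Longrightarrow\Big(\frac\lambda\beta\,\mathcal N,\ \mathcal N\Big)\,.
\end{equation}
\end{cor}

In particular, no deterministic centering makes $M_N$ tight. For uniform permutations
$\beta\approx11.75$ and $\lambda/\beta\approx0.567$.

Theorem~\ref{t:max} is obtained together with the size of the level sets just below
the maximum.

\begin{thm}\label{t:level}
For every $\theta>0$ and $v>0$, as $N\to\infty$,
\begin{equation}
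\big|\{t\in\bbT:\,X_N(t)\geq m_N-v\log\log N\}\big|=N^{-1}(\log N)^{\beta v+\op(1)}\,.
\end{equation}
\end{thm}

The same estimates show that moments of order above $\beta$ are governed by the
maximum, to the same precision.

\begin{cor}\label{c:freeze}
For every $p>\beta$, as $N\to\infty$,
\begin{equation}
\log\int_\bbT|\chi_N(\rme^{2\pi it})|^p\,\rmd t=p\,m_N-\log N+\op(\log\log N)\,.
\end{equation}
\end{cor}

\subsubsection{Level Sets in the Poisson Model}\label{ss:poisson}
These results follow from two propositions about a model with independent cycle
counts. Let $H_\ell:=\sum_{j\leq\ell}1/j$ and $H_0:=0$. For integers $b,\ell\geq1$,
let $\pi_b(\ell)$ be the length of $(H_{\ell-1},H_\ell]\cap(b-1,b]$. Each $\pi_b$ is a
probability measure. Since $H_{\ell-1}\geq\log\ell$ and $H_\ell\leq1+\log\ell$,
\begin{equation}\label{e:support}
\operatorname{supp}\pi_b\subset(\rme^{b-2},\rme^b)\,,\qquad\text{and also}\qquad
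\sum_{b\geq1}\pi_b(\ell)=1/\ell\,.
\end{equation}

Let $\tau_1<\tau_2<\dots$ be the points of a Poisson process of rate $\theta$ on
$(0,\infty)$, and put $\tau_0:=0$ and $b_k:=\lceil\tau_k\rceil$. Given
$\tau=(\tau_k)$, draw independent lengths $\ell_k$ with laws $\pi_{b_k}$. By the
marking theorem and~\eqref{e:support}, the counts $\#\{k:\ell_k=\ell\}$ are independent
Poisson variables with means $\theta/\ell$. We write $\bE$ for expectation given $\tau$,
and set
\begin{equation}\label{e:V}
\Pi_k(t):=\prod_{j\leq k}\rme^{-\lambda}g(\ell_jt)^\beta\,,\qquad
V_k(t):=\log\Pi_k(t)-\tau_k\,.
\end{equation}
For a large integer $n$, which plays the role of $\log N$, let
\begin{equation}
K:=\max\{k:\tau_k\leq n\}\,,\qquad L:=\log n\,.
\end{equation}
The first proposition bounds the level sets of $V_K$ from above.

\begin{prop}\label{p:upper}
As $n\to\infty$, we have $\int_\bbT\Pi_K(t)\,\rmd t\leq n^C$ with high probability, and
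\begin{equation}
\int_\bbT\Pi_K(t)\,1_{\{V_K(t)\geq-L^2\}}\,\rmd t\leq n^{-\varphi+\op(1)}\,.
\end{equation}
\end{prop}

The second gives a matching lower bound, in a form that allows the longest cycles to
be put back.

\begin{prop}\label{p:lower}
Fix $v,\epsilon>0$. With high probability as $n\to\infty$, the set
\begin{equation}\label{e:goodset}
\big\{t\in\bbT:\ V_K(t')\geq-(\varphi+v+\epsilon)L\ \text{ whenever }\
\|t'-t\|\leq\rme^{-n-L^{2/3}}\big\}
\end{equation}
has measure at least $\rme^{-n}n^{v-\epsilon}$.
\end{prop}

\subsection{Proof Outline}
The plan resembles the one by which Cortines, Hartung and Louidor~\cite{CHL} estimate the
extreme level sets of branching Brownian motion. They truncate by an event concerning
the global maximum and express the first two moments of the level set size through one
or two distinguished particles. Read backwards from its endpoint, the path of such a
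particle is a walk that must respect a barrier at the times of a Poisson process.

\subsubsection{The Walk}
Here the distinguished particle is a point $t$ weighted by $\Pi_K(t)$, and the Poisson
times are, up to bounded errors, the logarithms of the cycle lengths. If the phases
$\ell_kt$ were independent and uniform, then under this weighting
\begin{equation}
V_k(t)=R_k+(k/\theta-\tau_k)\,,
\end{equation}
with $R$ a centered random walk of step variance $\sigma^2$. A bound on the global
maxima of $V_1,\dots,V_K$ forces this path to stay roughly below zero, and an extreme
point must end near zero.

In~\cite{CHL} the Poisson times belong to the distinguished particle and are averaged
out. Here all points of the circle share them, so they must be held fixed, and
$\tau_k-k/\theta$ acts as a random wall. By~\eqref{e:MM}, staying below the wall costs
$n^{-\gamma}$ at the start and, reading backwards, another $n^{-\gamma}$ at the end.
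Joining the two ends costs $n^{-1/2}$. The product is $n^{-\varphi}$.

\subsubsection{Arithmetic Obstructions}
The phase $\ell_kt$ fails to be uniform when $t$ is within about $\rme^{-\tau_k}$ of a
rational with small denominator. We show that, apart from a bounded number of scales,
each cycle then multiplies the first moment by a factor strictly smaller than
$\rme^{1/\theta}$. The measure of such points shrinks by a factor $\rme^{1/\theta}$
per cycle, so their contribution decays exponentially in $k$.

For the second moment, a pair $(t,t')$ is called resonant at index $k$ if some small
integer combination of $t$ and $t'$ is within about $\rme^{-\tau_k}$ of an integer. The
last resonant index replaces the branching time of two particles. After it, the two
walks are independent up to a multiplicative error.

\subsection{Context, Extensions and Open Problems}
The closest earlier result is~\eqref{e:CZ}. The passage to Poisson cycle counts, the
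conditioning on their coarse distribution among scales and the sorting of points by
Diophantine properties all appear in~\cite{CZ}. We do not use the estimates of that
paper, so the argument below also gives a new proof of~\eqref{e:CZ}. The second moment
method with a barrier goes back to Bramson~\cite{Bramson}. Discarding the first scales
to make that method sharp is a device described by Kistler~\cite{Kistler}.

An expansion of the shape of Theorem~\ref{t:max}, with the exponent
$\frac12+2\gamma$, was proved by Mallein and Mi\l{}o\'s~\cite{MM2} for branching random
walks in a time-inhomogeneous random environment. Lemmas~\ref{l:onesided}
and~\ref{l:FG} are variants of their random walk estimates, and we derive them
from~\eqref{e:MM}. Cook and Gu~\cite{CG} have announced refined results for a related
class of random trigonometric polynomials with Poissonian tails, in which the subleading
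behavior of the maximum is modeled by such a branching random walk. The idea of making
this comparison for Poissonian fields is theirs. We know their work only from its
announcement, and we know of no earlier result beyond~\eqref{e:CZ} for $M_N$ itself.

We do not determine the order of the remainder in Theorem~\ref{t:max}. In view of
Kriechbaum's result for branching random walks~\cite{Kriechbaum}, one may expect
tightness around a centering that depends on the approximate lengths of all the cycles.
It would then be natural to look for a cluster description of the extreme values, as
in~\cite{CHL}.

\subsection*{Organization of the Paper}
Section~\ref{s:tools} contains a one-sided barrier estimate and the arithmetic lemmas.
Section~\ref{s:reduction} compares the field with a random walk and estimates two
events for that walk. The truncated moments are computed in Section~\ref{s:moments}.
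The two propositions are proved in Section~\ref{s:props}, and the results on $\chi_N$
in Section~\ref{s:thms}.

\section{Technical Tools}\label{s:tools}
We use freely that $g$ is $2\pi$-Lipschitz, that $4\|u\|\leq g(u)\leq2$ and that
$\int_\bbT\log g=0$. By Bernstein's inequality, a polynomial $P$ of degree at most $D$
satisfies $|P'|\leq D\max|P|$ on the unit circle. Hence
\begin{equation}\label{e:bernstein}
\big|\{t:\,|P(\rme^{2\pi it})|\geq\tfrac12\max\nolimits_{|z|=1}|P(z)|\}\big|
\geq\frac1{2\pi D}\,.
\end{equation}

\subsection{Random Walk Estimates}
Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ centered variables, independent of $\tau$, with
variance $\sigma^2$ and with $\rme^{c|\zeta_1|}$ integrable. Put
\begin{equation}\label{e:S}
R_k:=\zeta_1+\dots+\zeta_k\,,\qquad S_k:=R_k+k/\theta-\tau_k\,,
\end{equation}
and write $\bQ$ for probability given $\tau$. For a large integer $T$, let
$\omega_T:=\log\log T$ and
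\begin{equation}
E^\pm_T:=\Big\{\max_{k\leq T}|\zeta_k|\leq\log^2T,\ \
\max_{k\leq T}(\pm S_k)\leq\log^3T,\ \
\big|\pm S_T+\omega_T^2\sqrt T\big|\leq\omega_T^{1/4}\sqrt T\Big\}\,.
\end{equation}

\begin{lem}\label{l:onesided}
For either sign, as $T\to\infty$,
\begin{equation}
\bQ\Big(\max_{k\leq T}(\pm S_k)\leq\log^{11}T\Big)\leq T^{-\gamma+\op(1)}
\qquad\text{and}\qquad \bQ(E_T^\pm)\geq T^{-\gamma+\op(1)}\,.
\end{equation}
\end{lem}

\begin{proof}
By the Koml\'os--Major--Tusn\'ady theorem~\cite{KMT}, a centered random walk whose steps
have an exponential moment can be coupled with a Brownian motion of the same variance so
that their distance at integer times up to $T$ exceeds $C\log T+x$ with probability at
most $C\rme^{-cx}$. Couple in this way $R$ with $\sigma B$ and, independently,
$(k/\theta-\tau_k)$ with $\theta^{-1}W$. Let $Z:=\sigma B+\theta^{-1}W$.

Conditioning on $W$ in addition to $\tau$ does not change the probabilities in the
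lemma. With high probability, $(\tau,W)$ is such that the bounds
\begin{equation}\label{e:kmt}
\max_{s\leq T}|S_{\lfloor s\rfloor}-Z_s|\leq4\log^2T\,,\qquad
\max_{k\leq T}|\zeta_k|\leq\log^2T
\end{equation}
fail with conditional probability at most $\rme^{-c\log^2T}$. This is negligible against
any power of $T$. As $(-B,-W)$ has the law of $(B,W)$, it suffices to treat the sign $+$.

For the upper bound, let $a:=\log^{12}T$. Under~\eqref{e:kmt} the event in question implies
$\max_{s\leq T}Z_s\leq\sigma a$. By Brownian scaling, the probability of the latter given
$W$ has the same law as $\bbP(\max_{s\leq T/a^2}Z_s\leq\sigma\,|\,W)$. This is
$T^{-\gamma+\op(1)}$ by~\eqref{e:MM}.

For the lower bound, write $\omega=\omega_T$ and $T_1:=T/\log^2T$. The interval $[T_1,T]$ is
covered by $C\omega$ dyadic blocks. Doob's inequality on each block shows that, with high
probability, $|W_s|\leq\omega\sqrt s$ on $[T_1,T]$. We may also assume that
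$|W_T|\leq\omega^{1/5}\sqrt T$. Given $W$, consider the two independent events
\begin{gather*}
\big\{Z_s\leq\sigma\text{ on }[0,T_1],\ \ |B_{T_1}|\leq\sqrt T\big\}\,,\\
\big\{|B_s-B_{T_1}|\leq\omega\sqrt s\text{ on }[T_1,T],\ \ |B_T-B_{T_1}|\leq\sqrt T\big\}\,.
\end{gather*}
By~\eqref{e:MM}, the first has probability at least
$T^{-\gamma+\op(1)}-2\rme^{-\frac12\log^2T}$. The second has probability at least $1/2$ for
large $T$, by the same dyadic argument. Set
$\psi(s):=\omega^2\min(s/\sqrt{T_1},\sqrt s)$. On the intersection of the two events,
$Z_s\leq\sigma+C\omega\sqrt s$ on $[T_1,T]$, so $Z$ belongs to
\[
A:=\big\{z:\ z_s\leq\sigma+\psi(s)\text{ on }[0,T],\ \ |z_T|\leq C\omega^{1/5}\sqrt T\big\}\,.
\]
Now $\int_0^T\psi'(s)^2\,\rmd s=\omega^4(1+\omega/2)=o(\log T)$. For fixed $p>1$, the
Cameron--Martin formula for $B$ and H\"older's inequality give
\[
\bbP(Z\in A\,|\,W)\leq\bbP(Z+\psi\in A\,|\,W)^{1/p}
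\exp\Big(\frac{\omega^4(1+\omega/2)}{2\sigma^2(p-1)}\Big)\,.
\]
Since $p$ can be taken close to $1$, we get $\bbP(Z+\psi\in A\,|\,W)\geq T^{-\gamma+\op(1)}$.
If $Z+\psi\in A$, then $Z\leq\sigma$ on $[0,T]$ and
$|Z_T+\omega^2\sqrt T|\leq C\omega^{1/5}\sqrt T$. Together with~\eqref{e:kmt}, this implies
$E_T^+$ for large $T$.
\end{proof}

\subsection{Equidistribution of Phases}
Let $\widehat\pi_b(u):=\sum_\ell\pi_b(\ell)\rme^{2\pi i\ell u}$. The support of $\pi_b$ is an
interval of integers. At its interior points $\pi_b(\ell)=1/\ell$, and at its endpoints
$\pi_b(\ell)\leq1/\ell$. Thus $\sum_\ell|\pi_b(\ell)-\pi_b(\ell-1)|\leq C\rme^{-b}$, and
summation by parts gives
\begin{equation}\label{e:fourier}
|\widehat\pi_b(u)|\leq C\rme^{-b}/\|u\|\,.
\end{equation}
For $d\in\{1,2\}$ and an integer $q\geq2$, a \emph{$q$-cell} of $\bbT^d$ is a product of arcs
of the form $[j/q,(j+1)/q)$. Define
\begin{equation}
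\cR^d(b,q):=\big\{\mathbf t\in\bbT^d:\ \|\xi\cdot\mathbf t\|<q^4\rme^{-b}
\text{ for some }\xi\in\bbZ^d\text{ with }0<|\xi|_\infty\leq q^3\big\}\,.
\end{equation}

\begin{lem}\label{l:equi}
We have $|\cR^d(b,q)|\leq Cq^{10}\rme^{-b}$. If $\mathbf t\notin\cR^d(b,q)$ and $\ell$ has law
$\pi_b$, then $\ell\mathbf t$ lies in any given $q$-cell with probability
$q^{-d}(1+O(1/q))$. The implicit constant is absolute.
\end{lem}

\begin{proof}
There are at most $Cq^6$ frequencies $\xi$, and each map $\mathbf t\mapsto\xi\cdot\mathbf t$
sends Lebesgue measure to Lebesgue measure. This gives the first claim. By the
Erd\H{o}s--Tur\'an--Koksma inequality~\cite[Theorem~1.21]{DT}, the probability of a box
differs from its volume by at most
\[
C\Big(q^{-3}+\sum_{0<|\xi|_\infty\leq q^3}
\frac{|\widehat\pi_b(\xi\cdot\mathbf t)|}{\prod_{j\leq d}\max(1,|\xi_j|)}\Big)\,.
\]
By~\eqref{e:fourier}, this is at most $C(q^{-3}+q^{-4}\log^2q)\leq Cq^{-3}$.
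\end{proof}

Set $\mu_b(t):=\rme^{-\lambda}\sum_\ell\pi_b(\ell)g(\ell t)^\beta$, so that
$\bE\,\Pi_k(t)=\prod_{j\leq k}\mu_{b_j}(t)$. The function $\rme^{-\lambda}g^\beta$ has
integral one and is H\"older continuous with exponent $\alpha:=\min(\beta,1)$. Therefore
Lemma~\ref{l:equi} yields
\begin{equation}\label{e:minor}
\mu_b(t)\leq1+Cq^{-\alpha}\qquad\text{for }t\notin\cR^1(b,q)\,.
\end{equation}

\subsection{Uniform Estimates Near the Rationals}
The next inequality will control $\mu_b(t)$ at every $t$.

\begin{lem}\label{l:sine}
The first equation in~\eqref{e:beta} has a unique solution $\beta>0$. Moreover, there are
$\rho\in(0,\rme^{1/\theta})$ and weights $p_\xi\geq0$ with $\sum_{\xi\geq1}p_\xi=1$ such that
\begin{equation}\label{e:sine}
\rme^{-\lambda}g(u)^\beta\leq\rho\sum_{\xi\geq1}p_\xi(1-\cos2\pi\xi u)\,,\qquad u\in\bbT\,.
\end{equation}
\end{lem}

\begin{proof}
Let
\[
J(p):=\int_\bbT|\sin\pi u|^p\,\rmd u=2^{-p}\rme^{\Lambda(p)}
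=\frac{\Gamma((p+1)/2)}{\sqrt\pi\,\Gamma(p/2+1)}\,.
\]
Logarithmic differentiation and the bound $x/(1+x)\leq1/2$ on $[0,1]$ give
\[
\frac{J'(p)}{J(p)}=-\int_0^1\frac{x^p}{1+x}\,\rmd x\geq-\frac1{2p}\,.
\]
Consequently,
\begin{equation}\label{e:J}
p\Lambda'(p)-\Lambda(p)=p\,\frac{J'(p)}{J(p)}-\log J(p)\geq-\frac12-\log J(p)\,.
\end{equation}
The left side vanishes at $0$ and has derivative $p\Lambda''(p)>0$. It tends to infinity
because $J(p)\to0$. So $\beta$ exists and is unique, and~\eqref{e:J} shows that
$J(\beta)\geq\rme^{-1/2-1/\theta}$.

The left side of~\eqref{e:sine} equals $|\sin\pi u|^\beta/J(\beta)$. If $\beta\geq2$, bound
$|\sin\pi u|^\beta$ by $\sin^2\pi u=\frac12(1-\cos2\pi u)$. Then~\eqref{e:sine} holds with
$p_1=1$ and
\[
\rho=\frac1{2J(\beta)}\leq\frac{\sqrt\rme}2\,\rme^{1/\theta}<\rme^{1/\theta}\,.
\]
If $\beta<2$, the binomial series gives $(1-x)^{\beta/2}=\sum_{j\geq1}c_j(1-x^j)$ on $[0,1]$,
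with $c_j\geq0$. Take $x=\cos^2\pi u$. Each $1-\cos^{2j}\pi u$ is a nonnegative combination
of the functions $1-\cos2\pi\xi u$, and hence so is $\rme^{-\lambda}g^\beta$. Integration
shows that its coefficients sum to one. Thus~\eqref{e:sine} holds with $\rho=1$.
\end{proof}

\begin{lem}\label{l:major}
There is an almost surely finite variable $\Xi\geq1$, depending only on $\tau$, with the
following property. Let $k\geq1$ and $q\geq2$ satisfy $q^\alpha\geq k$. For $1\leq j\leq k$,
let $\cB_j$ be the set of $t$ for which $j$ is the largest index in $\{1,\dots,k\}$ with
$t\in\cR^1(b_j,q)$. Then
\begin{equation}\label{e:major}
\int_{\cB_j}\bE\,\Pi_k(t)\,\rmd t\leq C\,\Xi\,q^{10}\rme^{-cj}\,.
\end{equation}
In particular, for all $k\geq1$,
\begin{equation}\label{e:poly}
\int_\bbT\bE\,\Pi_k(t)\,\rmd t\leq C\,\Xi\,k^{10/\alpha}\,.
\end{equation}
\end{lem}

\begin{proof}
The negative part $(\operatorname{Re}\widehat\pi_b(u))^-$ vanishes when $\rme^b\|u\|\leq1/4$,
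by~\eqref{e:support}. Using~\eqref{e:fourier} for the other $b$, we see that its sum over $b$
is bounded uniformly in $u$. By~\eqref{e:sine},
\[
\mu_b(t)\leq\rho\big(1+\epsilon_b(t)\big)\,,\qquad
\epsilon_b(t):=\sum_\xi p_\xi\big(\operatorname{Re}\widehat\pi_b(\xi t)\big)^-\,,\qquad
\sum_b\epsilon_b(t)\leq C\,.
\]
It follows that $\bE\,\Pi_j(t)\leq\rho^j\rme^{C\nu_j}$, where $\nu_j$ is the largest
multiplicity of a value among $b_1,\dots,b_j$. Almost surely $\tau_j/j\to1/\theta$, which
also forces $\nu_j=o(j)$. Since $\log\rho<1/\theta$, there are $c>0$ and $\Xi$ such that
\[
\bE\,\Pi_j(t)\leq\Xi\,\rme^{\tau_j-cj}\qquad\text{for all }j\geq1\text{ and }t\in\bbT\,.
\]
On $\cB_j$, the factors with index in $(j,k]$ have product at most
$(1+Cq^{-\alpha})^k\leq C$, by~\eqref{e:minor}. As $|\cB_j|\leq Cq^{10}\rme^{-\tau_j}$, we
obtain~\eqref{e:major}. Outside $\bigcup_j\cB_j$ we have $\bE\,\Pi_k(t)\leq C$ for the same
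reason. Summing over $j$ with $q=\lceil(k+1)^{1/\alpha}\rceil$ gives~\eqref{e:poly}.
\end{proof}

\section{Reduction to a Random Walk Below a Random Wall}\label{s:reduction}

\subsection{The Walk and the Comparison Statement}
Given $\tau$, equip $\bbT^K$ with the product measure $\bQ$ under which each coordinate $u_k$
has density $\rme^{-\lambda}g^\beta$. By~\eqref{e:beta}, the variables
\begin{equation}\label{e:zeta}
\zeta_k:=\beta\log g(u_k)-\lambda-1/\theta
\end{equation}
are centered with variance $\sigma^2$, and they have an exponential moment. Define $R$ and $S$
by~\eqref{e:S}. Then $V_k(t)$ is exactly $S_k$ evaluated at $(\ell_1t,\dots,\ell_Kt)$. If
$A\subset\bbT^K$ depends only on the coordinates with index larger than $k$, where
$0\leq k\leq K$, then
\begin{equation}\label{e:tilt}
|A|=\int_A\rme^{-(S_K-S_k)-(\tau_K-\tau_k)}\,\rmd\bQ\,.
\end{equation}

To compare the true phases with uniform ones, we smooth them within cells. We allow an integer
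shift $r\geq0$ of the scales, so that given $\tau$ the $\ell_k$ are independent with laws
$\pi_{r+b_k}$. Given integers $q_k\geq2$, let $U_k(t)$ be a uniform point in the $q_k$-cell
containing $\ell_kt$. These choices are made independently for different $k$. When two points
$t,t'$ are considered, they are also made independently for the two points. Call $t$, or the
pair $(t,t')$, \emph{resonant at $k$} if it lies in $\cR^1(r+b_k,q_k)$, or in
$\cR^2(r+b_k,q_k)$, respectively.

Together with~\eqref{e:tilt}, the next lemma takes the place of the many-to-one and
many-to-two formulas used in~\cite{CHL}.

\begin{lem}\label{l:compare}
Let $I'\subset I\subset\{1,\dots,K\}$ and suppose that $\sum_{k\in I}1/q_k\leq1$. Assume that
$t$ is not resonant at any $k\in I$ and that $(t,t')$ is not resonant at any $k\in I'$. Then,
given $\tau$, the vector $\big((U_k(t))_{k\in I},(U_k(t'))_{k\in I'}\big)$ has a Lebesgue
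density which is everywhere $1+O\big(\sum_{k\in I}1/q_k\big)$.
\end{lem}

\begin{proof}
Different indices are independent. By Lemma~\ref{l:equi}, index $k$ contributes a factor
$1+O(1/q_k)$ to the density. Here we take $d=2$ if $k\in I'$ and $d=1$ otherwise.
\end{proof}

\subsection{Two-Sided Barrier Estimates}
From now on,
\[
h:=\lceil L^8\rceil\,,\qquad n_1:=\lfloor\theta n/3\rfloor\,,\qquad \omega:=\log\log n_1\,.
\]
Reflection of $[0,n]$ preserves the Poisson process. Hence
$(\tau_K-\tau_{K-j})_{j\leq\theta n/2}$ can be coupled to agree with a copy of
$(\tau_j)_{j\leq\theta n/2}$ with high probability. Lemma~\ref{l:onesided}, with the sign $-$,
therefore applies to the backward walk $(S_{K-j}-S_K)_j$. It also applies to the forward and
backward walks restarted after $h$ steps.

By Chebyshev's and Doob's inequalities, the following bounds hold with high probability, and
we assume them whenever we condition on $\tau$:
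\begin{equation}\label{e:env}
\begin{gathered}
|K-\theta n|\leq n^{2/3}\,,\qquad n-\tau_K\leq\sqrt L\,,\qquad
\max_{k\leq K}|k/\theta-\tau_k|\leq\omega^{1/4}\sqrt n\,,\\
\tau_h\ \text{ and }\ \tau_K-\tau_{K-h}\ \text{ lie in }\ [h/(2\theta),\,2h/\theta]\,.
\end{gathered}
\end{equation}

We need one loose and one restrictive event. The loose event depends only on the coordinates
after $h$:
\begin{equation}
F:=\Big\{\max_{h\leq k\leq K}(S_k-S_h)\leq L^{10},\ \ S_K-S_h\geq-L^{10}\Big\}\,.
\end{equation}
For the restrictive event, fix $v>0$, put $y:=(\varphi+v)L$ and let
\begin{equation}
(a_k,D_k):=
\begin{cases}
(\sqrt L,\ \sqrt L) & 1\leq k\leq h\,,\\
(L^3,\ -L^4) & h<k\leq K-h\,,\\
(\sqrt L,\ -y+2\sqrt L) & K-h<k\leq K\,.
\end{cases}
\end{equation}
Then set
\begin{equation}
G:=\big\{|\zeta_k|\leq a_k\text{ and }S_k\leq D_k\text{ for }1\leq k\leq K,\ \
|S_K+y|\leq\sqrt L\big\}\,.
\end{equation}
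On $G$ we have $\sqrt L\geq S_h\geq-h\sqrt L-\tau_h\geq-L^9$. Hence $G\subset F$ for large $n$.

\begin{lem}\label{l:FG}
As $n\to\infty$, $\ \bQ(F)\leq n^{-\varphi+\op(1)}$ and $\bQ(G)\geq n^{-\varphi+\op(1)}$.
\end{lem}

\begin{proof}
On $F$ we have
\[
\max_{j\leq n_1}(S_{h+j}-S_h)\leq L^{10}\,,\qquad
\max_{j\leq n_1}(S_{K-j}-S_K)\leq2L^{10}\,,\qquad |S_K-S_h|\leq L^{10}\,.
\]
The first two events involve disjoint sets of steps. By Lemma~\ref{l:onesided}, each has
probability at most $n^{-\gamma+\op(1)}$. At least $cn$ steps lie between these two sets. Given
all the other steps, the Berry--Esseen theorem bounds the probability of the third event by
$CL^{10}/\sqrt n$. This proves the first claim.

For the second claim, let $k_1:=h+n_1$ and $k_2:=K-h-n_1$. Impose $E_h^+$ on the first $h$
steps and $E_{n_1}^+$ on the next $n_1$ steps. Reading backwards from $K$, impose $E_h^-$ on the
last $h$ steps and $E_{n_1}^-$ on the $n_1$ steps before them. These four events are
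independent under $\bQ$. By Lemma~\ref{l:onesided}, their intersection has probability at least
$n^{-2\gamma+\op(1)}$.

For large $n$ we have $\log^3h\leq\sqrt L$ and $\log^2n_1\leq L^3$. So on this intersection
$|\zeta_k|\leq a_k$ for $k\notin(k_1,k_2]$. Also $S_h$ and $S_{K-h}-S_K$ are at most
$-3\sqrt h\leq-3L^4$. It follows that
\begin{align*}
S_k&\leq\sqrt L\quad(k\leq h)\,, & S_k&\leq-2L^4\quad(h\leq k\leq k_1)\,,\\
S_k-S_K&\leq\sqrt L\quad(k\geq K-h)\,, & S_k-S_K&\leq-2L^4\quad(k_2\leq k\leq K-h)\,.
\end{align*}
Finally, both $S_{k_1}$ and $S_{k_2}-S_K$ equal $-\omega^2\sqrt{n_1}+O(\omega^{1/4}\sqrt n)$.

Condition on the steps outside $(k_1,k_2]$. By~\eqref{e:env}, the requirement
$|S_K+y|\leq\sqrt L$ now reads
\begin{equation}\label{e:window}
|R_{k_2}-R_{k_1}-z|\leq\sqrt L
\end{equation}
for a given $z$ with $|z|\leq C\omega^{1/4}\sqrt n$. The event $G$ occurs if, in addition
to~\eqref{e:window},
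\begin{equation}\label{e:middle}
\max_{k_1<k\leq k_2}|R_k-R_{k_1}|\leq\tfrac12\omega^2\sqrt{n_1}
\qquad\text{and}\qquad\max_{k_1<k\leq k_2}|\zeta_k|\leq L^3\,.
\end{equation}
Since $k_2-k_1\sim\theta n/3$, the Berry--Esseen theorem gives~\eqref{e:window} probability at
least $n^{-1/2}(c\sqrt L\,\rme^{-C\sqrt\omega}-C)$.

Suppose that~\eqref{e:window} holds and that the first bound in~\eqref{e:middle} fails. Split
$(k_1,k_2]$ into two halves. Then a partial sum of the first half read forwards, or of the
second half read backwards, exceeds $\frac14\omega^2\sqrt{n_1}$ in modulus. By the exponential
maximal inequality, each alternative has probability at most $C\rme^{-c\omega^4}$. Given the
half concerned, \eqref{e:window} has probability at most $C\sqrt L\,n^{-1/2}$, by the
Berry--Esseen theorem for the other half. The second bound in~\eqref{e:middle} fails with
probability at most $Cn\rme^{-cL^3}$. Hence~\eqref{e:window} and~\eqref{e:middle} hold together
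with probability at least
\[
n^{-1/2}\big(c\sqrt L\,\rme^{-C\sqrt\omega}-C-C\sqrt L\,\rme^{-c\omega^4}\big)-Cn\rme^{-cL^3}\,.
\]
As $\sqrt L\sim\rme^{\omega/2}$, this exceeds $n^{-1/2}$ for large $n$. The second claim follows.
\end{proof}

\section{Truncated Moments of Level Sets}\label{s:moments}

\subsection{First Moment}
In this subsection the shift is $r=0$. Let
\begin{equation}\label{e:Y}
Y:=\int_\bbT\Pi_K(t)\,1_{A(t)}\,\rmd t\,,\qquad
A(t):=\Big\{\max_{k\leq K}V_k(t)\leq L^2,\ \ V_K(t)\geq-L^2\Big\}\,.
\end{equation}

\begin{lem}\label{l:first}
As $n\to\infty$, $\ \bE\,Y\leq n^{-\varphi+\op(1)}$.
\end{lem}

\begin{proof}
Take $q_k=q:=\lceil\rme^{L^2}\rceil$ for all $k$. By~\eqref{e:major}, the points that are resonant
at some index in $(h,K]$ contribute at most $C\,\Xi\,q^{10}\rme^{-ch}\leq\Xi\,\rme^{-L^2}$ to
$\bE\,Y$.

Let $t$ be any other point. By~\eqref{e:minor}, the product of $\mu_{b_k}(t)$ over any subset of
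$(h,K]$ is at most $2$. We split $\bE[\Pi_K(t)1_{A(t)}]$ into three parts.

If $V_h(t)<-L^9$, then $\Pi_h(t)\leq\rme^{-L^9+\tau_h}\leq\rme^{-L^2}$. This part is therefore at
most $2\rme^{-L^2}$.

Next consider the event that $g(\ell_kt)\leq q^{-1/2}$ for some $k\in(h,K]$. By a union bound
over $k$, this part is at most $2Kq^{-\beta/2}\,\bE\,\Pi_h(t)$.

On the remaining event,
\[
\sum_{h<k\leq K}\big|\log g(U_k(t))-\log g(\ell_kt)\big|\leq CKq^{-1/2}=o(1)\,.
\]
Moreover, $A(t)$ and $V_h(t)\geq-L^9$ give $V_k(t)-V_h(t)\leq L^2+L^9$ for all $k$, as well as
$V_K(t)-V_h(t)\geq-2L^2$. Hence $(U_k(t))_{h<k\leq K}$ lies in $F$, and
\[
\Pi_K(t)\leq2\,\Pi_h(t)\prod_{h<k\leq K}\rme^{-\lambda}g(U_k(t))^\beta\,.
\]
Given $\tau$, the variables $U_k(t)$ with $k>h$ are independent of $\Pi_h(t)$. By
Lemma~\ref{l:compare} with $I'=\emptyset$, their joint density is at most $2$. So the third part
is at most $4\,\bQ(F)\,\bE\,\Pi_h(t)$.

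We integrate over $t$. By~\eqref{e:poly}, $\int\bE\,\Pi_h\leq C\,\Xi\,h^{10/\alpha}$, which is
$n^{\op(1)}$. Lemma~\ref{l:FG} completes the proof.
\end{proof}

\subsection{Second Moment}\label{ss:second}
Fix $v,\delta>0$. In this subsection the shift $r=r_n$ satisfies $r\geq\delta L$, the field $V$ is
defined by~\eqref{e:V} with the shifted lengths, and
\begin{equation}
q_k:=\big\lceil\rme^{(1+1/\beta)a_k}\big\rceil\,.
\end{equation}
Note that
\begin{equation}\label{e:summable}
\sum_{k\leq K}1/q_k\leq\sum_{k\leq K}\rme^{-a_k}\leq2h\rme^{-\sqrt L}+K\rme^{-L^3}=o(1)\,.
\end{equation}
Let $w(t)\in[0,1]$ be the probability that $(U_k(t))_{k\leq K}\in G$, given $\tau$ and the lengths.
Points of positive weight lie well inside a level set.

\begin{lem}\label{l:stable}
Assume~\eqref{e:env} and let $n$ be large. If $w(t)>0$ and $\|t'-t\|\leq\rme^{-n-r-L^{2/3}}$, then
$V_K(t')\geq-y-2\sqrt L$.
\end{lem}

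\begin{proof}
There is $(u_k)\in G$ with $\|u_k-\ell_kt\|\leq1/q_k$ for all $k$. By~\eqref{e:support},
$\ell_k\|t'-t\|\leq\rme^{b_k-n-L^{2/3}}$. If $a_k=\sqrt L$, this is at most $1/q_k$ because
$b_k\leq n$. If $a_k=L^3$, it is at most $1/q_k$ because then $k\leq K-h$, so that
$b_k\leq n+1-h/(2\theta)$. Thus $\|u_k-\ell_kt'\|\leq2/q_k$.

The bound $|\zeta_k|\leq a_k$ and~\eqref{e:zeta} give $g(u_k)\geq\rme^{-a_k/\beta}$. Therefore
$|g(\ell_kt')/g(u_k)-1|\leq4\pi\rme^{-a_k}$. By~\eqref{e:summable}, $V_K(t')$ is within $o(1)$ of the
value of $S_K$ at $(u_k)$, and that value is at least $-y-\sqrt L$.
\end{proof}

Let $\cS\subset\bbT$ be a deterministic Borel set with $|\cS|\geq1/2$. Let $\cS'$ consist of the
points of $\cS$ that are not resonant at any $k\leq K$, and put $Y':=\int_{\cS'}w(t)\,\rmd t$.

\begin{lem}\label{l:second}
As $n\to\infty$, uniformly in $\cS$, we have $|\cS'|\geq1/3$ with high probability, and
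\begin{equation}
\bE\,Y'=(1+\op(1))\,|G|\,|\cS'|\,,\qquad
\bE\,(Y')^2\leq(1+\op(1))\,|G|^2|\cS'|^2\,.
\end{equation}
Moreover, $|G|\geq\rme^{-n}n^{v+\op(1)}$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:equi} and~\eqref{e:env},
\[
|\cS\setminus\cS'|\leq C\sum_{k\leq K}q_k^{10}\rme^{-r-\tau_k}
\leq Ch\,\rme^{C\sqrt L-\delta L}+CK\rme^{CL^3-h/(2\theta)}=o(1)\,.
\]
Lemma~\ref{l:compare} and~\eqref{e:summable} give $\bE\,w(t)=(1+o(1))|G|$ uniformly on $\cS'$, which
proves the formula for the first moment. By~\eqref{e:tilt},
\begin{equation}\label{e:volG}
|G|\geq\rme^{y-\sqrt L-\tau_K}\,\bQ(G)\,.
\end{equation}
The last claim follows from this and Lemma~\ref{l:FG}.

For the second moment we integrate $\bE[w(t)w(t')]$ over $\cS'\times\cS'$. If the pair is not resonant
at any index, Lemma~\ref{l:compare} bounds the integrand by $(1+o(1))|G|^2$. It remains to show that
the other pairs contribute $\op(|G|^2)$.

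Let $k$ be the last index at which $(t,t')$ is resonant. Define
\[
G_k:=\{S_K-S_k\geq-y-\sqrt L-D_k\}\quad\text{for }k>h\,,
\]
and for $k\leq h$ let $G_k$ be the same event intersected with $F$. Then $G\subset G_k$, and $G_k$
depends only on the coordinates after $k$. We keep the event $G$ for $t$ and relax it to $G_k$ for $t'$.
Lemma~\ref{l:compare}, with $I=\{1,\dots,K\}$ and $I'=\{k+1,\dots,K\}$, and then~\eqref{e:tilt} give
\[
\bE[w(t)w(t')]\leq2|G|\,|G_k|\leq2|G|\,\rme^{y+\sqrt L+D_k-\tau_K+\tau_k}\,\bQ(G_k)\,.
\]
The pairs that are resonant at $k$ have measure at most $Cq_k^{10}\rme^{-r-\tau_k}$. In view
of~\eqref{e:volG}, the contribution of all resonant pairs, divided by $|G|^2$, is at most
\[
C\,\rme^{2\sqrt L-r}\sum_{k=1}^Kq_k^{10}\,\rme^{D_k}\,\frac{\bQ(G_k)}{\bQ(G)}\,.
\]
We apply Lemma~\ref{l:FG} in each of the three ranges of $k$.
\begin{itemize}
\item For $k\leq h$ we have $q_k^{10}\rme^{D_k}=n^{o(1)}$ and $\bQ(G_k)\leq\bQ(F)$. These $h$ indices
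contribute at most $\rme^{-r}n^{\op(1)}\leq n^{-\delta+\op(1)}$.
\item For $h<k\leq K-h$ we use $\bQ(G_k)\leq1$. These indices contribute at most
$n^{1+\varphi+\op(1)}\rme^{CL^3-L^4}$.
\item For $k>K-h$ we have $q_k^{10}\rme^{D_k}=n^{-\varphi-v+o(1)}$. These $h$ indices contribute at most
$n^{-v+\op(1)}$.
\end{itemize}
All three bounds tend to zero in probability, and none depends on $\cS$.
\end{proof}

\section{Proofs of the Poisson Level Set Propositions}\label{s:props}

\subsection{Proof of Proposition~\ref{p:upper}}
\begin{proof}
The first claim follows from~\eqref{e:poly} and Markov's inequality.

For the second, we show that the upper barrier in~\eqref{e:Y} holds at all points at once. The polynomial
$\prod_{j\leq k}(1-z^{\ell_j})$ has degree at most $k\rme^{\tau_k+1}$. By~\eqref{e:bernstein},
\[
\max_t\rme^{V_k(t)}=\rme^{-\tau_k}\max_t\Pi_k(t)\leq Ck\int_\bbT\Pi_k(t)\,\rmd t\,.
\]
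By~\eqref{e:poly} and a union bound over $k\leq K$, the probability given $\tau$ that
$\max_{k\leq K}\max_tV_k(t)>L^2$ is at most $C\,\Xi\,n^C\rme^{-L^2}$. So with high probability the
integral in the proposition equals $Y$. Lemma~\ref{l:first} and Markov's inequality, applied
conditionally on $\tau$, finish the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{p:lower}}
\begin{proof}
Let $\delta>0$ be small and $r:=\lceil\delta L\rceil$. We first deal with the $K_0$ indices for which
$\tau_k\leq r$. With high probability $K_0\leq2\theta r$. Let $P_0(t):=\prod_{k\leq K_0}g(\ell_kt)$. The
function $K_0\log2-\log P_0$ is nonnegative and has integral $K_0\log2$. Hence
\[
\cS:=\{t:\,P_0(t)\geq2^{-K_0}\}\quad\text{satisfies}\quad|\cS|\geq1/2\,.
\]
The Lipschitz constant of $P_0$ is at most $2\pi K_0\rme^r2^{K_0}$, which is polynomial in $n$. For large
$n$, it follows that $P_0\geq2^{-K_0-1}$ within distance $\rme^{-n}$ of $\cS$.

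The times $\tau'_k:=\tau_{K_0+k}-r$ form a Poisson process of rate $\theta$, and the corresponding lengths
have laws $\pi_{r+\lceil\tau'_k\rceil}$. These times and lengths are independent of $P_0$. Conditionally on
$P_0$, we are therefore in the setting of Subsection~\ref{ss:second}, with $n':=n-r$ in place of $n$.
Denote the resulting field by $V'$. Then
\begin{equation}\label{e:split}
V_K(t)=\beta\log P_0(t)-\lambda K_0-r+V'_{K-K_0}(t)\,.
\end{equation}

By Lemma~\ref{l:second} and Chebyshev's inequality, with high probability
\[
|\{t\in\cS:\,w(t)>0\}|\geq Y'\geq|G|/4\geq\rme^{-n}n^{v-\epsilon}\,.
\]
Let $t$ belong to this set and let $\|t'-t\|\leq\rme^{-n-L^{2/3}}$. Since $n'+r=n$ and $\log n'\leq L$,
Lemma~\ref{l:stable} applies. With~\eqref{e:split} it gives
\[
V_K(t')\geq-(\varphi+v)L-2\sqrt L-Cr\,,
\]
where $C$ does not depend on $\delta$. If $\delta$ is small enough and $n$ is large, the right side is at
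least $-(\varphi+v+\epsilon)L$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:thms}
Arratia, Barbour and Tavar\'e~\cite{ABT} proved the following for every $\theta>0$. If $m=o(N)$, the total
variation distance between the numbers of cycles of lengths $1,\dots,m$ and independent Poisson variables
with means $\theta/1,\dots,\theta/m$ tends to zero. We apply this with $m=\lfloor\rme^n\rfloor$, where
\[
n:=\big\lfloor\log N-\tfrac14\log\log\log N\big\rfloor\,,\qquad\text{so that}\qquad L=\log\log N+o(1)\,.
\]
We may thus couple the permutation with the model of Subsection~\ref{ss:poisson} so that, with high
probability, the two have the same number of cycles of each length up to $\rme^n$.

By~\eqref{e:support}, $\ell_k<\rme^n$ for $k\leq K$ and $\ell_k>\rme^{n-1}$ for $k>K$. When the coupling
succeeds, the cycle lengths of the permutation are therefore $\ell_1,\dots,\ell_K$ together with some
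\emph{extra} lengths, all larger than $\rme^{n-1}$. The number of extra lengths is
\begin{equation}\label{e:extra}
K_N-K\leq N\rme^{1-n}\leq CL^{1/4}\,.
\end{equation}
Since $\tau_K=\log N+\op(L)$, we obtain
\begin{equation}\label{e:transfer}
\beta\big(X_N(t)-m_N\big)=V_K(t)+\varphi L+\beta\sum_{\text{extra }\ell}\log g(\ell t)+\op(L)\,,
\end{equation}
with an error that does not depend on $t$. The sum over the extra lengths is at most $CL^{1/4}$.

\subsection{Size of the Extreme Level Sets}
\begin{proof}[Proof of Theorem~\ref{t:level}]
We prove the upper bound for every real $v$. Fix $\epsilon>0$. By~\eqref{e:transfer}, with high probability
the level set is contained in $\{V_K\geq-(\varphi+\beta v+\epsilon)L\}$. On this set $V_K\geq-L^2$ and
$\Pi_K\geq\rme^{\tau_K}n^{-\varphi-\beta v-\epsilon}$. Since $\epsilon$ is arbitrary,
Proposition~\ref{p:upper} gives
\begin{equation}\label{e:levelupper}
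\big|\{X_N\geq m_N-v\log\log N\}\big|\leq N^{-1}n^{\beta v+\op(1)}\,,\qquad v\in\bbR\,.
\end{equation}

For the lower bound, let $v>0$ and $0<\epsilon<\beta v/2$. Apply Proposition~\ref{p:lower} with
$\beta v-2\epsilon$ in place of $v$. Divide $\bbT$ into $\lceil\rme^{n+L^{2/3}}\rceil$ equal arcs, and keep
those that meet the set~\eqref{e:goodset}. With high probability their total length is at least
$\rme^{-n}n^{\beta v-3\epsilon}$, and on each of them $V_K\geq-(\varphi+\beta v-\epsilon)L$.

Let $I$ be such an arc, let $\ell$ be an extra length and put $\eta:=\rme^{-2L^{2/3}}$. By periodicity,
\[
|\{t\in I:\,\|\ell t\|\leq\eta\}|\leq2\eta\,(|I|+1/\ell)\leq C\rme^{-L^{2/3}}|I|\,.
\]
By~\eqref{e:extra}, on at least half of $I$ every extra length satisfies $\|\ell t\|>\eta$. There the sum
in~\eqref{e:transfer} is at least $-CL^{1/4}L^{2/3}=-o(L)$, and so $X_N\geq m_N-v\log\log N$. Thus with high
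probability the level set has measure at least $\frac12N^{-1}n^{\beta v-3\epsilon}$. Since $\epsilon$ is
arbitrary and $n\sim\log N$, the theorem follows.
\end{proof}

\subsection{The Maximum and Its Fluctuations}
\begin{proof}[Proof of Theorem~\ref{t:max}]
Fix $\delta>0$. By Theorem~\ref{t:level} with $v=\delta$, we have $M_N\geq m_N-\delta\log\log N$ with high
probability.

Suppose that $M_N\geq m_N+2\delta\log\log N$. Since $\chi_N$ has degree $N$, \eqref{e:bernstein} shows that for
large $N$ the set $\{X_N\geq m_N+\delta\log\log N\}$ has measure at least $1/(2\pi N)$.
By~\eqref{e:levelupper} with $v=-\delta$, the probability of this tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:clt}]
The variable $K$ is Poisson with mean $\theta n$. By~\eqref{e:extra} and the choice of $n$,
$(K_N-\theta\log N)/\sqrt{\theta\log N}$ therefore converges in law to $\mathcal N$, as is classical.
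Theorem~\ref{t:max} and the definition of $x_\theta$ give
\[
M_N-x_\theta\log N=\frac\lambda\beta\,(K_N-\theta\log N)+\op\big(\sqrt{\log N}\big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:freeze}]
The lower bound follows from~\eqref{e:bernstein} and Theorem~\ref{t:max}. For the upper bound, we split
$\int_\bbT\rme^{p(X_N-m_N)}$ according to whether $V_K\geq-L^2$.

Where this holds, we bound $\rme^{(p-\beta)(X_N-m_N)}$ by $\rme^{(p-\beta)(M_N-m_N)}=n^{\op(1)}$.
By~\eqref{e:transfer} and Proposition~\ref{p:upper}, this part of the integral is at most
\[
n^{\varphi+\op(1)}\,\rme^{-\tau_K}\int_\bbT\Pi_K(t)\,1_{\{V_K(t)\geq-L^2\}}\,\rmd t\leq N^{-1}n^{\op(1)}\,.
\]
By~\eqref{e:transfer} again, the other part is at most
\[
n^{p\varphi/\beta+\op(1)}\,\rme^{-(p/\beta-1)L^2}\,\rme^{-\tau_K}\int_\bbT\Pi_K(t)\,\rmd t\,.
\]
This is $\op(1/N)$ by the first claim of Proposition~\ref{p:upper}.
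\end{proof}

\end{document}
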